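\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Sharp Rates for Simulated and Sampled Shares in\\ Random Coefficients Logit Demand with Many Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many simulation draws $R$ and sampled consumers $n$ are needed to estimate random coefficients logit demand in a market with $J$ products. The benchmark theory of Berry, Linton and Pakes (2004) asks both to grow like $J^2$. For bounded characteristics and light-tailed tastes, including normal tastes, we show that the standard estimator is consistent however slowly $R$ grows. The sharp conditions for $\sqrt J$-consistency of all parameters other than the intercept are that $R$ be of order at least $J$ and $n$ of order at least $J^{3/2}$. Both follow from an expansion of the share inversion that is uniform in the number of products and in their shares. We also find the best possible integration rule for $K$ normal random coefficients: uniform accuracy $\varepsilon$ takes exactly the order $(\log(1/\varepsilon))^{3K/2}$ of positively weighted nodes. With this rule and a closed-form bias correction, $O((\log J)^{3K/2})$ nodes and $n\gg J\log J$ consumers suffice.
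\end{abstract}

\section{Introduction}

The random coefficients logit model of \cite{BLP95} is the standard tool for estimating demand for differentiated products, and it is routinely applied to markets with hundreds or thousands of them. Estimation begins by finding the mean utilities that equate predicted and observed market shares. Neither side of this equation is exact. Predicted shares are averages over $R$ simulated tastes, and observed shares are frequencies among $n$ consumers. When the number of products $J$ is large, each share is small, and the inversion may magnify both errors.

The benchmark analysis of this problem is \cite{BLP04}. For logit-type models, their conditions for consistency have $R$ and $n$ growing faster than $J$, and their conditions for asymptotic normality at rate $\sqrt J$ have $J^2/R$ and $J^2/n$ bounded. Read literally, a market with a thousand products calls for a million draws. To our knowledge, the rates that are actually needed in the random coefficients model have not been determined.

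In this paper, we determine them. We study the estimator used in practice, in which the logit errors are integrated analytically and only the random coefficients are simulated. For all parameters except the intercept, the estimation error is the sum of three explicit terms, of orders
\[
J^{-1/2}\ \ \text{(unobserved quality)},\qquad R^{-1/2}\ \ \text{(simulation)},\qquad J/n\ \ \text{(consumer sampling)}.
\]
Thus consistency needs only $R\to\infty$, and the thresholds for the $\sqrt J$ rate are $R\asymp J$ and $n\asymp J^{3/2}$. Neither threshold can be lowered. The first binds in every model with nondegenerate normal random coefficients that satisfies the usual rank condition, and we give a simple class of models in which the second binds. The quadratic rate survives in just one place, as a condition on $n$ for the intercept.

The mechanism is as follows. Logit choice probabilities form the gradient of a smoothed maximum, the log-sum-exp function. A bounded change in tastes therefore changes every choice probability by a bounded \emph{factor}, whatever the number of products. This has two consequences. Simulated shares have small relative errors, however small the shares are. Moreover, the Jacobian of the log shares is the identity minus a Markov matrix that contracts at a rate free of $J$. Relative errors in shares are thus passed on to mean utilities with bounded magnification.

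We then ask how far the two requirements fall if the estimator is modified. The $J/n$ term is a bias that a closed-form correction removes. For the simulation term we solve the design problem. With $K$ normal random coefficients, the smallest worst-case inversion error attainable with $R$ positively weighted nodes is $\exp(-\Theta(R^{2/(3K)}))$. An equally spaced grid attains this order, and Gauss--Hermite product rules do not.

Our results are related to several lines of work. \cite{MK12} extend the many-products theory of \cite{BLP04} to supply and micro moments. \cite{Frey15} and \cite{HLL21} study simulation error when the number of markets grows, and \cite{GLS23} study the bias caused by noisy and zero shares. \cite{SJ11} and \cite{CG20} compare integration rules numerically. The share inversion is an entropically regularized transport problem \citep[see][]{BGHOS22}. For such problems with bounded costs, contraction and stability are well known \citep{FL89,CL20}, as are root-sample-size rates and limit theorems for the potentials \citep{LSPC19,GLN22,GKRS24}. Lemmas \ref{lem:stab} and \ref{lem:sim} below adapt these ideas. We give direct proofs because we need unbounded tastes and a second-order remainder that is uniform over a share vector of growing dimension. Our bias correction is the digamma device familiar from entropy estimation \citep{Gra88}. The efficiency of equally spaced rules for analytic integrands, and their advantage over Gauss--Hermite rules, are classical \citep{Sug97,TW14,Tre22}. What we add there is a matching lower bound, in every dimension, for the much smaller class of integrands that the logit model generates.

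\section{Setup}

\subsection{Share inversion and motivating examples}

A market contains products $j=1,\dots,J$ and an outside good $j=0$. Product $j$ has observed characteristics $x_j$, whose first entry is $1$ and which may include price, and an unobserved quality $\xi_j$. A subvector $\tilde x_j\in\R^K$ of $x_j$ carries random coefficients. A consumer with taste $v\in\R^K$, drawn from a known distribution $P$, has utility
\[
\delta_j+a_j(\sigma)'v+\epsilon_j,\qquad \delta_j=x_j'\beta+\xi_j,\qquad a_j(\sigma)=\mathrm{diag}(\sigma)\tilde x_j,
\]
where $\delta_0=0$, $a_0=0$, and the $\epsilon_j$ are i.i.d.\ type I extreme value. The parameter is $\theta=(\beta',\sigma')'\in\Theta$, with true value $\theta_0$. Its first coordinate is the intercept, with unit vector $e_1$. We call all other coordinates, including $\sigma$, the \emph{slopes}.

For any taste distribution $Q$, the individual choice probabilities and the predicted shares are
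\[
\lambda_j(v;\delta,a)=\frac{\exp(\delta_j+a_j'v)}{\sum_{k=0}^J\exp(\delta_k+a_k'v)},\qquad
S_j(\delta,a,Q)=\int\lambda_j(v;\delta,a)\,dQ(v).
\]
A \emph{share vector} is a strictly positive probability vector $s=(s_0,\dots,s_J)$. For each share vector, $S(\delta,a,Q)=s$ has a unique solution with $\delta_0=0$ \citep{Berry94}. We denote it by $\delta(s,a,Q)$. Throughout, $|\cdot|$ is the Euclidean norm and $\|h\|=\max_j|h_j|$.

\begin{assumption}\label{as:model}
$\Theta$ is compact and $|x_j|\le\bar x$ for all $j$ and $J$. For some $A\ge1$, we have $|a_j(\sigma)|\le A$ for all $\sigma$ in an open ball containing the values allowed by $\Theta$. Finally, $M(P)<\infty$, where $M(Q)=\int e^{12A|v|}dQ(v)$.
\end{assumption}

The moment condition holds for normal tastes, bounded demographics, and finite mixtures of these. It leads to a useful representation. Given $(\delta,a,Q)$, put $s=S(\delta,a,Q)$ and
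\[
p_j=\lambda_j(0;\delta,a),\qquad Z(v)=\sum_{k=0}^Jp_ke^{a_k'v},\qquad f_j(v)=\frac{e^{a_j'v}}{Z(v)},\qquad m_j=\int f_j\,dQ .
\]
Then $\lambda_j=p_jf_j$, $s_j=p_jm_j$ and $e^{-2A|v|}\le f_j(v)\le e^{2A|v|}$. With Jensen's inequality, this gives
\begin{equation}\label{eq:rep}
\delta_j=\log\frac{s_j}{s_0}-\log\frac{m_j}{m_0},\qquad M(Q)^{-1}\le m_j\le M(Q).
\end{equation}

Now let $s$ be the population shares. The researcher observes counts $(N_0,\dots,N_J)$ from a multinomial$(n,s)$ distribution and sets $\hat s_j=N_j/n$. She also draws $v_1,\dots,v_R$ i.i.d.\ from $P$, with empirical distribution $P_R$. Given instruments $z_j$ of fixed dimension, define
\begin{align*}
\hat g(\theta)&=\frac1J\sum_{j=1}^Jz_j\{\delta_j(\hat s,a(\sigma),P_R)-x_j'\beta\},\\
g_J(\theta)&=\frac1J\sum_{j=1}^Jz_j\{\delta_j(s,a(\sigma),P)-x_j'\beta\}.
\end{align*}
The estimator $\hat\theta$ minimizes $\hat g'W_J\hat g$ over $\Theta$, and is defined arbitrarily if some count is zero. The \emph{infeasible estimator} $\theta^*$ minimizes $g_J'W_Jg_J$. Limits are taken as $J\to\infty$, with $n$ and $R$ depending on $J$.

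\begin{assumption}\label{as:gmm}
The following conditions hold.
\begin{itemize}
\item[(i)] Given the market $(x_j,z_j,\xi_j)_{j\le J}$, the counts and the draws are independent and distributed as above.
\item[(ii)] $|z_j|\le\bar z$, $\ J^{-2}\sum_{j=1}^Js_j^{-1}=O_p(1)$, and $n\min_{0\le j\le J}s_j/\log J\pto\infty$.
\item[(iii)] $\theta_0$ is interior to $\Theta$. For each $\varepsilon>0$ there is $c>0$ such that, with probability approaching one, $|g_J(\theta)|\ge c$ for all $\theta\in\Theta$ with $|\theta-\theta_0|\ge\varepsilon$.
\item[(iv)] $W_J\pto W$, which is positive definite; $G_J=\partial g_J(\theta_0)/\partial\theta'\pto G$, which has full column rank; and $J^{-1/2}\sum_jz_j\xi_j\dto N(0,\Omega)$.
\end{itemize}
\end{assumption}

Parts (iii) and (iv) concern only the infeasible estimator. They are the usual conditions for its asymptotic normality, and they allow endogenous prices. The rank condition does restrict the choice of instruments in large markets \citep{Arm16}.

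\begin{example}[Comparable shares]\label{ex:comp}
Suppose the $\xi_j$ are uniformly bounded. Then every $p_j$ is of order $1/J$, and by \eqref{eq:rep} so is every share, including $s_0$. This is the leading case in \cite{BLP04}. The conditions on shares in Assumption \ref{as:gmm}(ii) reduce to $n/(J\log J)\to\infty$, which is slightly more than is needed to avoid zero counts.
\end{example}

\begin{example}[Products in two versions]\label{ex:pair}
Suppose products come in pairs. The two members of a pair have the same characteristics and instruments, except for a dummy $d_j=\pm1$. The dummy has a nonrandom coefficient $\beta_d$ and is its own instrument, and $W$ has no entries linking this instrument to the others. Suppose also that $|\xi_j|\le\bar\xi<\beta_d$.

For a concrete instance, let $K=1$ and $P=N(0,1)$, and let $\tilde x_j$ equal $-1$, $0$ and $1$ for a third of the pairs each. Let the $\xi_j$ be i.i.d.\ with mean zero, $x_j=(1,\tilde x_j,d_j)'$ and $z_j=(1,\tilde x_j,\tilde x_j^2,d_j)'$. Then $m_j$ takes one value $m_{(t)}$ for each type $t\in\{-1,0,1\}$, with the outside good counted as type $0$. These values are smooth functions of $\sigma$ and of the three aggregate shares, which converge to positive limits. Since $\log(m_{(1)}m_{(-1)}/m_{(0)}^2)=\sigma^2+O(\sigma^3)$, parts (iii) and (iv) hold when $\sigma_0>0$ is small and $\Theta$ is a small ball around $\theta_0$.
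\end{example}

\subsection{The effects of the two errors on mean utilities}

Given $(\delta,a,Q)$ and $s=S(\delta,a,Q)$, define
\begin{equation}\label{eq:T}
w_j(v)=\frac{\lambda_j(v;\delta,a)}{s_j},\qquad T_{jk}=\int w_j\lambda_k\,dQ=s_k\int w_jw_k\,dQ,\qquad 0\le j,k\le J.
\end{equation}
The function $w_j$ is the density of tastes among buyers of $j$, relative to $Q$. The entry $T_{jk}$ is the probability that a buyer of $j$ chooses $k$ after her logit errors are redrawn. The Jacobian of $\log S$ with respect to $\delta$ is $I-T$.

Evaluate these objects at $Q=P$ and $\delta=\delta(s,a,P)$. Let $\psi(v)\in\R^{J+1}$ be the unique solution of
\[
(I-T)\psi(v)=\one-w(v),\qquad \psi_0(v)=0,
\]
and put $\bar\psi=R^{-1}\sum_r\psi(v_r)$ and $\eta_j=\log(\hat s_j/s_j)$. Our first result is nonasymptotic and places no lower bound on the shares.

\begin{theorem}\label{thm:inv}
Suppose $M(P)<\infty$ and let $\gamma>0$. There is a constant $C$, depending only on $\gamma$ and $M(P)$, such that the following holds for all $J$, $n$ and $R$, every share vector $s$, and all $|a_j|\le A$. The function $\psi$ has mean zero and $\|\psi(v)\|\le Ce^{2A|v|}$. With probability at least $1-\gamma$, we have $\|\bar\psi\|\le CR^{-1/2}$ and, unless some count is zero,
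\[
\max_j\big|\delta_j(\hat s,a,P_R)-\delta_j(s,a,P)-(\eta_j-\eta_0)-\bar\psi_j\big|\le C\Big(\frac1R+\frac1{\sqrt n}\Big).
\]
\end{theorem}

Simulation therefore perturbs all $J$ mean utilities by $O_p(R^{-1/2})$, without even a factor of $\log J$. Consumer sampling perturbs them by $\eta_j-\eta_0$, just as it would in the logit model without random coefficients.

\subsubsection*{Comparison to the quadratic condition}

In Example \ref{ex:comp}, $\eta_0$ has order $(ns_0)^{-1/2}\asymp\sqrt{J/n}$. This error is common to all products, so averaging over products does not reduce it, and it is $O_p(J^{-1/2})$ only if $J^2/n$ is bounded. If simulation error is bounded as though it too were multinomial, the same calculation asks that $J^2/R$ be bounded. Theorem \ref{thm:inv} improves on this in two ways. Simulation error in a small share is far smaller than multinomial error. In addition, $\eta_0$ shifts all mean utilities equally, and so it is absorbed by the intercept.

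\subsection{The effects of the two errors on the estimator}

With $\psi$ evaluated at the true parameter, define
\[
\zeta_J(v)=\frac1J\sum_{j=1}^Jz_j\psi_j(v),\qquad V_J=\int\zeta_J\zeta_J'\,dP,\qquad b_J=\frac1{2J^2}\sum_{j=1}^J\frac{z_j}{s_j},
\]
and let $\Pi=(G'WG)^{-1}G'W$. Both $V_J$ and $b_J$ are $O_p(1)$.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:model} and \ref{as:gmm} hold and $R\to\infty$. Then $\hat\theta\pto\theta_0$, and with $r_J=J^{-1/2}+R^{-1/2}+J/n$,
\begin{equation}\label{eq:main}
\hat\theta-\theta_0=-\eta_0e_1-\Pi\Big\{\frac1J\sum_{j=1}^Jz_j\xi_j+\frac1R\sum_{r=1}^R\zeta_J(v_r)-\frac Jn\,b_J\Big\}+o_p(r_J).
\end{equation}
If $J/R$ and $J^{3/2}/n$ are bounded, the slopes are $\sqrt J$-consistent. If both ratios tend to zero, the slopes of $\hat\theta$ and $\theta^*$ differ by $o_p(J^{-1/2})$. If $J/R\to c_R$, $J^{3/2}/n\to c_n$, $V_J\pto V$ and $b_J\pto b$ for finite nonrandom limits, then
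\[
\sqrt J(\hat\theta-\theta_0+\eta_0e_1)\dto N\big(c_n\Pi b,\ \Pi(\Omega+c_RV)\Pi'\big).
\]
\end{theorem}

To see that these rates are sharp, we need to know that the simulation and sampling terms in \eqref{eq:main} do not vanish. For simulation, there is a lower bound that does not depend on the characteristics, the instruments or the weights.

\begin{proposition}\label{prop:lower}
Suppose the conditions of Theorem \ref{thm:main} hold and $P=N(0,I_K)$. Let $\Sigma_0$ be the diagonal matrix with $\sigma_{0k}^2$ in the position of the mean coefficient on $\tilde x_{jk}$, with $\sigma_{0k}^2/2$ in the position of $\sigma_k$, and with zeros elsewhere. Then
\[
V_J\succeq G_J\Sigma_0G_J',\qquad\text{and hence}\qquad \Pi V_J\Pi'\succeq\Sigma_0+o_p(1).
\]
Suppose further that $\sigma_{0k}\ne0$ and $J^{3/2}/n$ is bounded. Then $\hat\sigma_k$ is $\sqrt J$-consistent if and only if $J/R$ is bounded, and $\hat\sigma_k-\sigma_k^*=o_p(J^{-1/2})$ if and only if $J/R\to0$.
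\end{proposition}

The matrix $\Sigma_0/R$ is the variance with which one would estimate the means and standard deviations of the random coefficients from $R$ directly observed tastes. Simulation costs at least this much.

\setcounter{example}{1}
\begin{example}[Products in two versions (continued)]
By \eqref{eq:rep}, $\partial\delta_j/\partial\sigma$ is the same for the two members of a pair. Hence $G$ is block diagonal, with entry $-1$ for the dummy. The shares $s_+$ and $s_-$ in a pair satisfy $s_+/s_-\ge e^{2(\beta_d-\bar\xi)}$, and $\sum_{\rm pairs}1/s_-\ge(J/2)^2$ by the Cauchy--Schwarz inequality. Therefore
\[
(\Pi b_J)_d=\frac1{2J^2}\sum_{\rm pairs}\Big(\frac1{s_-}-\frac1{s_+}\Big)\ge\frac{1-e^{-2(\beta_d-\bar\xi)}}8>0 .
\]
When $J/R$ is bounded, it follows that $\hat\beta_d$ is $\sqrt J$-consistent if and only if $J^{3/2}/n$ is bounded.
\end{example}

\section{Estimation with corrections for the two errors}

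The thresholds above belong to the standard estimator. We now lower both by modifying it.

\subsection{Correction of the sampling bias}

The $J/n$ term in \eqref{eq:main} arises because $\log N_j$ underestimates $\log(ns_j)$ by about $1/(2ns_j)$. Theorem \ref{thm:inv} shows that, at the relevant order, the counts enter the inversion only through their logarithms. We can therefore correct each product separately after the inversion. Let $H_N=\sum_{i=1}^N1/i$ with $H_0=0$, and let $\kappa(N)=H_N-\log N$. Adding $\kappa(N_j)-\kappa(N_0)$ to the $j$th mean utility replaces each $\eta_j$ by
\[
\eta_j^*=H_{N_j}-H_n-\log s_j,
\]
whose mean is exponentially small in $ns_j$.

\subsection{Choice of integration nodes}

Let $P=N(0,I_K)$, with density $\phi$. An \emph{integration rule} is a probability measure $Q$ with finitely many atoms, called nodes. We measure its quality by the worst error that it causes in any market:
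\[
\mathcal E(Q)=\sup_{J\ge1}\ \sup_{|a_1|,\dots,|a_J|\le A}\ \sup_s\ \|\delta(s,a,Q)-\delta(s,a,P)\|.
\]
For $L\ge1$, let $Q_L$ put weights proportional to $\phi(v)$ on the grid $\{v\in L^{-1}\mathbb Z^K:|v|\le\sqrt L\}$. This rule has at most $(3L^{3/2})^K$ nodes.

\begin{theorem}\label{thm:nodes}
There are constants $c,C>0$, depending only on $A$ and $K$, such that:
\begin{itemize}
\item[(i)] $\mathcal E(Q_L)\le Ce^{-cL}$ for all $L\ge1$;
\item[(ii)] every integration rule $Q$ with at most $R$ nodes has $\mathcal E(Q)\ge\exp(-CR^{2/(3K)})$.
\end{itemize}
Hence, as $\varepsilon\to0$, the least number of nodes that achieves $\mathcal E(Q)\le\varepsilon$ is of exact order $(\log(1/\varepsilon))^{3K/2}$.
\end{theorem}

\begin{remark}\label{rem:GH}
The Gauss--Hermite product rule with $q$ points per coordinate has $\mathcal E(Q)\ge\exp(-C\sqrt q)$, as we show after the proof of the theorem. It therefore needs at least the order $(\log(1/\varepsilon))^{2K}$ of nodes.
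\end{remark}

Combining the two modifications gives the following procedure.

\bigskip\noindent\textbf{Algorithm 1:}
\begin{description}
\item[Step 1.] Set $L=\max\{1,c^{-1}\log J\}$, with $c$ from Theorem \ref{thm:nodes}(i), and form $Q_L$.
\item[Step 2.] For each $\sigma$, compute $\delta_j(\hat s,a(\sigma),Q_L)+\kappa(N_j)-\kappa(N_0)$.
\item[Step 3.] Use these mean utilities in $\hat g$, and let $\check\theta$ minimize the resulting criterion.
\end{description}

\begin{theorem}\label{thm:corr}
Suppose Assumptions \ref{as:model} and \ref{as:gmm} hold and $P=N(0,I_K)$. Algorithm 1 uses $O((\log J)^{3K/2})$ nodes, and
\[
\check\theta=\theta^*-\eta_0^*e_1+o_p(J^{-1/2}).
\]
\end{theorem}

In Example \ref{ex:comp}, the slopes are thus estimated as well as if shares and integrals were known exactly, provided that $n/(J\log J)\to\infty$.

\section{Concluding remarks}

In random coefficients logit demand with many products, the share inversion magnifies relative errors by a bounded factor. As a result, the standard estimator of the slopes needs a number of draws linear in $J$ and a consumer sample of order $J^{3/2}$, and both rates are sharp. With well-placed nodes and a bias correction, polylogarithmically many nodes and a nearly linear sample are enough.

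Our assumptions exclude lognormal coefficients and unbounded characteristics. The constants also deteriorate as taste heterogeneity grows relative to the logit error, so the results do not extend to the pure characteristics limit. Finally, the lower bound on nodes does not cover rules with negative weights, for which the inversion need not be well defined.

\begin{small}
\begin{thebibliography}{99}
\bibitem[Armstrong(2016)]{Arm16} Armstrong, T. B. (2016). Large market asymptotics for differentiated product demand estimators with economic models of supply. \emph{Econometrica}, 84, 1961--1980.
\bibitem[Berry(1994)]{Berry94} Berry, S. (1994). Estimating discrete-choice models of product differentiation. \emph{RAND Journal of Economics}, 25, 242--262.
\bibitem[Berry, Levinsohn and Pakes(1995)]{BLP95} Berry, S., Levinsohn, J. and Pakes, A. (1995). Automobile prices in market equilibrium. \emph{Econometrica}, 63, 841--890.
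\bibitem[Berry, Linton and Pakes(2004)]{BLP04} Berry, S., Linton, O. and Pakes, A. (2004). Limit theorems for estimating the parameters of differentiated product demand systems. \emph{Review of Economic Studies}, 71, 613--654.
\bibitem[Bonnet et al.(2022)]{BGHOS22} Bonnet, O., Galichon, A., Hsieh, Y.-W., O'Hara, K. and Shum, M. (2022). Yogurts choose consumers? Estimation of random-utility models via two-sided matching. \emph{Review of Economic Studies}, 89, 3085--3114.
\bibitem[Boucheron et al.(2013)]{BLM13} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Carlier and Laborde(2020)]{CL20} Carlier, G. and Laborde, M. (2020). A differential approach to the multi-marginal Schr\"odinger system. \emph{SIAM Journal on Mathematical Analysis}, 52, 709--717.
\bibitem[Conlon and Gortmaker(2020)]{CG20} Conlon, C. and Gortmaker, J. (2020). Best practices for differentiated products demand estimation with PyBLP. \emph{RAND Journal of Economics}, 51, 1108--1161.
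\bibitem[Franklin and Lorenz(1989)]{FL89} Franklin, J. and Lorenz, J. (1989). On the scaling of multidimensional matrices. \emph{Linear Algebra and its Applications}, 114/115, 717--735.
\bibitem[Freyberger(2015)]{Frey15} Freyberger, J. (2015). Asymptotic theory for differentiated products demand models with many markets. \emph{Journal of Econometrics}, 185, 162--181.
\bibitem[Gandhi, Lu and Shi(2023)]{GLS23} Gandhi, A., Lu, Z. and Shi, X. (2023). Estimating demand for differentiated products with zeroes in market share data. \emph{Quantitative Economics}, 14, 381--418.
\bibitem[Goldfeld et al.(2024)]{GKRS24} Goldfeld, Z., Kato, K., Rioux, G. and Sadhu, R. (2024). Limit theorems for entropic optimal transport maps and Sinkhorn divergence. \emph{Electronic Journal of Statistics}, 18, 980--1041.
\bibitem[Gonz\'alez-Sanz et al.(2022)]{GLN22} Gonz\'alez-Sanz, A., Loubes, J.-M. and Niles-Weed, J. (2022). Weak limits of entropy regularized optimal transport; potentials, plans and divergences. Preprint.
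\bibitem[Grassberger(1988)]{Gra88} Grassberger, P. (1988). Finite sample corrections to entropy and dimension estimates. \emph{Physics Letters A}, 128, 369--373.
\bibitem[Hong, Li and Li(2021)]{HLL21} Hong, H., Li, H. and Li, J. (2021). BLP estimation using Laplace transformation and overlapping simulation draws. \emph{Journal of Econometrics}, 222, 56--72.
\bibitem[Ingham(1934)]{Ing34} Ingham, A. E. (1934). A note on Fourier transforms. \emph{Journal of the London Mathematical Society}, 9, 29--32.
\bibitem[Luise et al.(2019)]{LSPC19} Luise, G., Salzo, S., Pontil, M. and Ciliberto, C. (2019). Sinkhorn barycenters with free support via Frank--Wolfe algorithm. \emph{Advances in Neural Information Processing Systems}, 32.
\bibitem[Myojo and Kanazawa(2012)]{MK12} Myojo, S. and Kanazawa, Y. (2012). On asymptotic properties of the parameters of differentiated product demand and supply systems when demographically categorized purchasing pattern data are available. \emph{International Economic Review}, 53, 887--938.
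\bibitem[Skrainka and Judd(2011)]{SJ11} Skrainka, B. S. and Judd, K. L. (2011). High performance quadrature rules: How numerical integration affects a popular model of product differentiation. Working paper.
\bibitem[Sugihara(1997)]{Sug97} Sugihara, M. (1997). Optimality of the double exponential formula: functional analysis approach. \emph{Numerische Mathematik}, 75, 379--395.
\bibitem[Trefethen(2022)]{Tre22} Trefethen, L. N. (2022). Exactness of quadrature formulas. \emph{SIAM Review}, 64, 132--150.
\bibitem[Trefethen and Weideman(2014)]{TW14} Trefethen, L. N. and Weideman, J. A. C. (2014). The exponentially convergent trapezoidal rule. \emph{SIAM Review}, 56, 385--458.
\end{thebibliography}
\end{small}

\appendix
\section{Proofs}

\subsection{Auxiliary results for the share inversion}

In this subsection $|a_j|\le A$, and every taste distribution satisfies $M(\cdot)\le M$. The constant $C$ depends only on $M$, except in Lemma \ref{lem:stab}(ii), where it also depends on $\bar x$.

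Since $w_j=f_j/m_j$, the bounds in \eqref{eq:rep} and Jensen's inequality give, at any $(\delta,a,Q)$,
\begin{equation}\label{eq:w}
M^{-1}e^{-2A|v|}\le w_j(v)\le Me^{2A|v|},\qquad \sum_ks_kw_k(v)=1,\qquad \int w_jw_k\,dQ\ge M^{-3}.
\end{equation}
The matrix $T$ in \eqref{eq:T} is therefore stochastic, with $s'T=s'$ and $T_{jk}\ge M^{-3}s_k$. Write $\osc(h)=\max_jh_j-\min_jh_j$. The matrix $T-M^{-3}\one s'$ is nonnegative with row sums $1-M^{-3}$, so
\[
\osc(Th)\le(1-M^{-3})\osc(h).
\]
It follows that $I-T$ is invertible on $\R^{J+1}$ modulo constants, and that its inverse has $\osc$-norm at most $M^3$. For $y\in\R^{J+1}$, let $By$ be the unique $h$ such that $h_0=0$ and $(I-T)h-y$ is a constant vector. Then $B$ is linear, and
\begin{equation}\label{eq:B}
\|By\|\le2M^3\|y\|,\qquad B\one=0,\qquad B(I-T)h=h\ \text{ if }h_0=0 .
\end{equation}
If $s'y=0$, the constant vector is zero, because $s'(I-T)=0$. In particular, $\psi(v)=-Bw(v)$ is well defined. The map $S$ is smooth in $(\delta,a)$ because $Q$ has moments of all orders. By the implicit function theorem, $\delta(s,a,Q)$ is smooth in $(s,a)$.

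\begin{lemma}\label{lem:stab}
(i) For share vectors $s$ and $\tilde s$,
\[
\|\delta(\tilde s,a,Q)-\delta(s,a,Q)\|\le2M^3\max_j|\log(\tilde s_j/s_j)|.
\]
(ii) On the ball in Assumption \ref{as:model}, the first and second derivatives of $\sigma\mapsto\delta_j(s,a(\sigma),Q)$ are bounded by $C$.
\end{lemma}

\begin{proof}
(i) Let $s_j(t)$ be proportional to $s_j^{1-t}\tilde s_j^{\,t}$, and let $\delta(t)=\delta(s(t),a,Q)$. Differentiating $\log S(\delta(t),a,Q)=\log s(t)$ shows that $(I-T)\dot\delta$ equals $\log(\tilde s/s)$ up to a constant vector. Apply \eqref{eq:B} and integrate over $t\in[0,1]$.

(ii) Move $\sigma$ along a line at unit speed, so that $|\dot a_j|\le\bar x$ and $\ddot a_j=0$. Put
\[
u_j(v)=\dot\delta_j+\dot a_j'v-\sum_k\lambda_k(v)(\dot\delta_k+\dot a_k'v).
\]
Then $\dot\lambda_j=\lambda_ju_j$ and $\ddot\lambda_j=\lambda_j(u_j^2-\sum_k\lambda_ku_k^2+\ddot\delta_j-\sum_k\lambda_k\ddot\delta_k)$. Both integrate to zero because $s$ is fixed. Dividing by $s_j$ gives
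\begin{align}
((I-T)\dot\delta)_j&=-\int w_j\Big(\dot a_j-\sum_k\lambda_k\dot a_k\Big)'v\,dQ,\label{eq:dot}\\
((I-T)\ddot\delta)_j&=-\int w_j\Big(u_j^2-\sum_k\lambda_ku_k^2\Big)dQ.\notag
\end{align}
By \eqref{eq:w} and \eqref{eq:B}, the first equation gives $\|\dot\delta\|\le C$. Hence $|u_j(v)|\le C(1+|v|)$, and the second equation gives $\|\ddot\delta\|\le C$.
\end{proof}

\begin{lemma}\label{lem:sim}
Evaluate $w$ and $\psi$ at $(\delta(s,a,P),a,P)$, and put
\[
\varepsilon(Q)=\max_{j,k}\Big|\int w_jw_k\,d(Q-P)\Big|.
\]
Then
\[
\Big\|\int\psi\,dQ\Big\|\le C\varepsilon(Q),\qquad
\Big\|\delta(s,a,Q)-\delta(s,a,P)-\int\psi\,dQ\Big\|\le C\varepsilon(Q)^2 .
\]
Moreover, $E[\varepsilon(P_R)]\le CR^{-1/2}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(s,a,P)$, $h=\delta(s,a,Q)-\delta$, $\varepsilon=\varepsilon(Q)$ and $y_j=\int w_j\,d(Q-P)$. Since $w_j=\sum_ks_kw_jw_k$, we have $\|y\|\le\varepsilon$. Also $\int\psi\,dQ=-B(\one+y)=-By$, which proves the first bound.

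Next, $S_j(\delta,a,Q)=s_j(1+y_j)$. By \eqref{eq:rep}, $1+y_j\in[M^{-2},M^2]$, so $|\log(1+y_j)|\le M^2\varepsilon$. Lemma \ref{lem:stab}(i), applied under $Q$, gives $\|h\|\le C\varepsilon$. By \eqref{eq:rep} we also have $\|h\|\le4\log M$. Taylor's theorem then gives, uniformly in $j$ and $v$,
\[
\frac{\lambda_j(v;\delta+h,a)}{\lambda_j(v;\delta,a)}=\frac{e^{h_j}}{\sum_ks_kw_k(v)e^{h_k}}=1+h_j-\sum_ks_kw_k(v)h_k+O(\|h\|^2).
\]
Multiply by $w_j$ and integrate against $Q$. The left side becomes $1$, so
\[
0=y_j+\int w_j\Big(h_j-\sum_ks_kw_kh_k\Big)dQ+O(\varepsilon^2).
\]
Replacing $Q$ by $P$ in the last integral changes it by at most $2\varepsilon\|h\|$ and turns it into $((I-T)h)_j$. Thus $\|(I-T)h+y\|\le C\varepsilon^2$, and the second bound follows from \eqref{eq:B}.

Finally, $w_jw_k=(m_jm_k)^{-1}e^{(a_j+a_k)'v}Z(v)^{-2}$. Expanding the exponential gives
\[
\varepsilon(P_R)\le M^2\sum_{\ell\ge0}\frac{(2A)^\ell}{\ell!}\Big|\int v^{\otimes\ell}Z(v)^{-2}\,d(P_R-P)\Big|,
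\]
where the norm is the Euclidean norm on tensors. The right side no longer involves $j$ or $k$. Each integral is a centered i.i.d.\ average, and $Z(v)^{-2}\le e^{2A|v|}$. Its expected norm is therefore at most $R^{-1/2}(\int|v|^{2\ell}e^{4A|v|}dP)^{1/2}$. Since $(2A|v|)^\ell/\ell!\le2^{-\ell}e^{4A|v|}$, we conclude that $E[\varepsilon(P_R)]\le2M^{5/2}R^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:samp}
Fix $Q$, and let $n\hat s$ be multinomial$(n,s)$. There is a random variable $\varepsilon_n\ge0$ with $E[\varepsilon_n]\le Cn^{-1/2}$ such that, whenever all counts are positive,
\[
\max_j|\delta_j(\hat s,a,Q)-\delta_j(s,a,Q)-(\eta_j-\eta_0)|\le C\varepsilon_n .
\]
\end{lemma}

\begin{proof}
Evaluate $w$ at $(\delta,a,Q)$ with $\delta=\delta(s,a,Q)$, and let $D(v)=\sum_k\hat s_kw_k(v)$. For each $v$, this is an average of $n$ i.i.d.\ terms with mean one. By \eqref{eq:w},
\[
E|D(v)-1|\le Me^{2A|v|}n^{-1/2},\qquad M^{-1}e^{-2A|v|}\le D(v)\le Me^{2A|v|}.
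\]
Put $\varepsilon_n=M^2\int e^{4A|v|}|D(v)-1|\,dQ$, so that $E[\varepsilon_n]\le M^4n^{-1/2}$.

Let $\tilde\delta_j=\delta_j+\eta_j-\eta_0$. Then $\lambda_j(v;\tilde\delta,a)=\hat s_jw_j(v)/D(v)$, and hence
\[
\frac{S_j(\tilde\delta,a,Q)}{\hat s_j}=\int\frac{w_j}D\,dQ .
\]
This ratio is at least $M^{-3}$. Since $\int w_j\,dQ=1$, it differs from one by at most $\varepsilon_n$. Its logarithm is therefore at most $M^3\varepsilon_n$ in absolute value. Apply Lemma \ref{lem:stab}(i) to the share vectors $\hat s$ and $S(\tilde\delta,a,Q)$.
\end{proof}

\begin{proof}[\rm Proof of Theorem \ref{thm:inv}]
We have $\int\psi\,dP=-B\one=0$, and the bound on $\|\psi(v)\|$ follows from \eqref{eq:w} and \eqref{eq:B}. We may assume $\gamma<1$. Take $M=3M(P)/\gamma$. By Markov's inequality, $M(P_R)\le M$ outside an event of probability $\gamma/3$. Where this holds, apply Lemma \ref{lem:sim} with $Q=P_R$, and apply Lemma \ref{lem:samp} with $Q=P_R$ conditionally on the draws. Two more uses of Markov's inequality bound $\varepsilon(P_R)$ by $CR^{-1/2}$ and $\varepsilon_n$ by $Cn^{-1/2}$, outside events of probability $\gamma/3$ each. Adding the two expansions proves the theorem.
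\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first average the sampling errors over products.

\begin{lemma}\label{lem:eta}
Under Assumption \ref{as:gmm}(i)--(ii), all counts are positive with probability approaching one, $\|\eta\|+\|\eta^*\|=o_p(1)$, and
\[
\frac1J\sum_{j=1}^Jz_j\eta_j^*=o_p(J^{-1/2}),\qquad
\frac1J\sum_{j=1}^Jz_j\eta_j=-\frac Jn\,b_J+o_p\Big(J^{-1/2}+\frac Jn\Big).
\]
\end{lemma}

\begin{proof}
Condition on the market. Since $\min_js_j\le1/J$, Assumption \ref{as:gmm}(ii) implies $n/J\to\infty$. The Chernoff bound and a union bound give $\max_j|N_j/(ns_j)-1|=o_p(1)$. The expansion $H_N=\log N+\gamma_E+1/(2N)+O(N^{-2})$, where $\gamma_E$ is Euler's constant, then gives, uniformly in $j$,
\begin{equation}\label{eq:etas}
\eta_j=\eta_j^*-\frac{1+o_p(1)}{2ns_j}+O(n^{-1}).
\end{equation}
This proves the first two claims.

From $H_N=\int_0^1(1-t^N)/(1-t)\,dt$ and $E[t^{N_j}]=(1-s_j+s_jt)^n$, we obtain
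\[
E[H_{N_j}]=\sum_{i=1}^n\frac{1-(1-s_j)^i}i=H_n+\log s_j+\sum_{i>n}\frac{(1-s_j)^i}i .
\]
Hence $0\le E[\eta_j^*]\le e^{-ns_j}/(ns_j)$, which is $o_p(J^{-1})$ uniformly in $j$.

Let $F$ be one coordinate of $\sum_{j\ge1}z_jH_{N_j}$, and let $F_i$ be the same sum computed without consumer $i$. The Efron--Stein inequality \citep[Theorem 3.1]{BLM13} states that $\mathrm{Var}(F)\le\sum_iE(F-F_i)^2$. Removing a buyer of product $j\ge1$ changes $F$ by at most $\bar z/N_j$. Therefore
\[
\mathrm{Var}(F)\le\bar z^2\sum_{j=1}^JE\Big[\frac{1\{N_j\ge1\}}{N_j}\Big]\le\bar z^2\sum_{j=1}^JE\Big[\frac2{N_j+1}\Big]\le\frac{2\bar z^2}n\sum_{j=1}^J\frac1{s_j}.
\]
Thus $\mathrm{Var}(F/J)=O_p(1/n)=o_p(1/J)$. This proves the statement about the average of $z_j\eta_j^*$, and the last statement follows from \eqref{eq:etas}.
\end{proof}

\begin{proof}[\rm Proof of Theorem \ref{thm:main}]
Define
\[
\Delta(\sigma)=\frac1J\sum_{j=1}^Jz_j\{\delta_j(\hat s,a(\sigma),P_R)-\delta_j(s,a(\sigma),P)+\eta_0\},
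\]
so that $\hat g(\theta)=g_J(\theta)+\Delta(\sigma)-\eta_0J^{-1}\sum_jz_j$. The constant in Theorem \ref{thm:inv} does not depend on the market, so that theorem can be applied conditionally on it. Together with Lemma \ref{lem:eta}, it gives $\Delta(\sigma)=o_p(1)$ for each fixed $\sigma$, and
\begin{equation}\label{eq:Delta}
\Delta(\sigma_0)=\frac1R\sum_{r=1}^R\zeta_J(v_r)-\frac Jn\,b_J+o_p(r_J)=O_p(r_J).
\end{equation}

Since $M(P_R)=O_p(1)$, Lemma \ref{lem:stab}(ii) shows that the first and second derivatives of $\Delta$, $g_J$ and $\hat g$ are $O_p(1)$, uniformly in $\theta$. Pointwise convergence on a finite grid therefore implies $\sup_\Theta|\hat g-g_J|=o_p(1)$. Also, for a unit vector $u$ and any small fixed $t>0$,
\[
|\partial_u\Delta(\sigma_0)|\le t^{-1}|\Delta(\sigma_0+tu)-\Delta(\sigma_0)|+t\,O_p(1),
\]
where the $O_p(1)$ term does not depend on $t$. Hence $\partial\Delta(\sigma_0)/\partial\sigma'=o_p(1)$. It follows that the Jacobian of $\hat g$ converges in probability to $G$, uniformly on any neighborhood shrinking to $\theta_0$.

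By definition, the criterion at $\hat\theta$ is no larger than at $\theta_0$, where it is $o_p(1)$. Thus $g_J(\hat\theta)=o_p(1)$, and Assumption \ref{as:gmm}(iii) gives $\hat\theta\pto\theta_0$.

Let $\bar\theta=\theta_0-\eta_0e_1$. Because the first entry of $x_j$ is one, we have the exact identity $\hat g(\bar\theta)=g_J(\theta_0)+\Delta(\sigma_0)$. With probability approaching one, $\hat\theta$ is interior and satisfies the first-order condition
\[
\{\partial\hat g(\hat\theta)/\partial\theta'\}'W_J\,\hat g(\hat\theta)=0 .
\]
A mean value expansion of $\hat g(\hat\theta)$ around $\bar\theta$ now gives
\begin{equation}\label{eq:lin}
\hat\theta-\bar\theta=-(\Pi+o_p(1))\{g_J(\theta_0)+\Delta(\sigma_0)\}.
\end{equation}
Since $g_J(\theta_0)=J^{-1}\sum_jz_j\xi_j$, equations \eqref{eq:Delta} and \eqref{eq:lin} prove \eqref{eq:main}. The same argument with $\Delta=0$ and $\eta_0=0$ gives $\theta^*-\theta_0=-\Pi g_J(\theta_0)+o_p(J^{-1/2})$. The two statements about the slopes follow.

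Given the market, the $\zeta_J(v_r)$ are i.i.d.\ with mean zero, and they are bounded by the fixed square-integrable function $Ce^{2A|v_r|}$. The Lindeberg condition therefore holds uniformly over markets, and for each $t$,
\begin{equation}\label{eq:clt}
E\Big[\exp\Big(it'R^{-1/2}\sum_r\zeta_J(v_r)\Big)\,\Big|\,\text{market}\Big]-e^{-t'V_Jt/2}\to0 .
\end{equation}
As $g_J(\theta_0)$ is a function of the market, the first two terms in braces in \eqref{eq:main} are asymptotically independent. This yields the stated limit distribution.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Work at the true parameter, and let $a^k=(a_{0k},\dots,a_{Jk})'$. We have $\partial w_j/\partial v_k=w_j(a_{jk}-\sum_l\lambda_la_{lk})$. Gaussian integration by parts and \eqref{eq:dot} give
\[
\int w\,v_k\,dP=(I-T)a^k,\qquad
\int w\,(v_k^2-1)\,dP=\int v_k\frac{\partial w}{\partial v_k}\,dP=-\sigma_{0k}(I-T)\frac{\partial\delta}{\partial\sigma_k}.
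\]
Both $a^k$ and $\partial\delta/\partial\sigma_k$ vanish at $j=0$. Since $\psi=-Bw$, \eqref{eq:B} gives
\[
\int\psi_j\,v_k\,dP=-\sigma_{0k}\tilde x_{jk},\qquad \int\psi_j\,(v_k^2-1)\,dP=\sigma_{0k}\frac{\partial\delta_j}{\partial\sigma_k}.
\]
Multiply by $z_j$ and average over $j$. The result is that $\int\zeta_Jv_k\,dP$ and $\int\zeta_J(v_k^2-1)\,dP$ equal $\sigma_{0k}$ times the columns of $G_J$ for the mean coefficient on $\tilde x_{jk}$ and for $\sigma_k$, respectively. The $2K$ functions $v_k$ and $(v_k^2-1)/\sqrt2$ are orthonormal in $L^2(P)$. Bessel's inequality therefore gives $V_J\succeq G_J\Sigma_0G_J'$, and $\Pi G_J\pto I$ gives the second inequality.

The ``if'' statements are part of Theorem \ref{thm:main}. For the converses, consider a subsequence along which $R=O(J)$. Then $r_J=O(R^{-1/2})$. By \eqref{eq:main}, each of $\sqrt R(\hat\sigma_k-\sigma_{0k})$ and $\sqrt R(\hat\sigma_k-\sigma_k^*)$ is the sum of three terms: the $\sigma_k$ coordinate of $-R^{-1/2}\sum_r\Pi\zeta_J(v_r)$, a function of the market, and $o_p(1)$. By \eqref{eq:clt}, the first term is conditionally asymptotically normal, with variance at least $\sigma_{0k}^2/2+o_p(1)$. Neither quantity can then be $o_p(1)$. If $J/R$ does not tend to zero, such a subsequence exists, and $\hat\sigma_k-\sigma_k^*$ is not $o_p(J^{-1/2})$. If $J/R$ is unbounded, the subsequence can be chosen with $R=o(J)$, and $\hat\sigma_k-\sigma_{0k}$ is not $O_p(J^{-1/2})$. \qed

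\subsection{Proofs of Theorems \ref{thm:nodes} and \ref{thm:corr}}

In the proof of Theorem \ref{thm:nodes}, constants depend only on $A$ and $K$. We write $\hat F(u)=\int e^{-iu'v}F(v)\,dv$.

\begin{proof}[\rm Proof of Theorem \ref{thm:nodes}(i)]
Fix $(\delta,a)$, and let $f$ be one of the $f_j$ or the constant $1$. If $|y|\le1/A$, then $|a_k'y|\le1$ for all $k$, so $\mathrm{Re}\,Z(v+iy)\ge\cos(1)Z(v)\ge Z(v)/2$. Hence $F=f\phi$ is holomorphic on a neighborhood of this tube, and on the tube
\[
|F(v+iy)|\le2e^{2A|v|}\phi(v)e^{|y|^2/2}.
\]
Shifting the contour by $y=-u/(A|u|)$ gives $|\hat F(u)|\le Ce^{-|u|/A}$. By the Poisson summation formula,
\[
\Big|L^{-K}\sum_{v\in L^{-1}\mathbb Z^K}F(v)-\int f\,dP\Big|\le\sum_{\ell\in\mathbb Z^K\setminus\{0\}}|\hat F(2\pi L\ell)|\le Ce^{-2\pi L/A}.
\]
The grid points with $|v|>\sqrt L$ contribute at most
\[
e^{-L/4}L^{-K}\sum_{v\in L^{-1}\mathbb Z^K}e^{2A|v|+|v|^2/4}\phi(v)\le Ce^{-L/4}.
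\]
The normalizing sum $L^{-K}\sum_{|v|\le\sqrt L}\phi(v)$ is bounded away from zero for $L\ge1$. It follows that $M(Q_L)\le C$ and $|\int f_j\,d(Q_L-P)|\le Ce^{-cL}$. By \eqref{eq:rep},
\[
\max_j\Big|\log\frac{S_j(\delta,a,Q_L)}{S_j(\delta,a,P)}\Big|\le Ce^{-cL}.
\]
Take $\delta=\delta(s,a,Q_L)$, and apply Lemma \ref{lem:stab}(i) under $P$ to the share vectors $s$ and $S(\delta,a,P)$.
\end{proof}

\begin{proof}[\rm Proof of Theorem \ref{thm:nodes}(ii)]
Let $\varepsilon=\mathcal E(Q)$. We may assume $\varepsilon\le1$.

\emph{Step 1: $Q$ and $P$ have close characteristic functions.} Take $J=1$ and $a_1=a$ with $|a|=A$. Let $\Lambda(t)=1/(1+e^{-t})$ and $U(t)=\int\Lambda(t+a'v)\,d(Q-P)$. By the definition of $\mathcal E$, for each $t$ there is $\tilde t$ with $|\tilde t-t|\le\varepsilon$ and $\int\Lambda(t+a'v)\,dQ=\int\Lambda(\tilde t+a'v)\,dP$. Since $\Lambda'(t)\le e^{-|t|}$, this gives $|U(t)|\le C\varepsilon e^{-|t|}$. The logistic density has characteristic function $\pi\omega/\sinh(\pi\omega)$, so
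\[
i\omega\,\hat U(\omega)=\frac{\pi\omega}{\sinh(\pi\omega)}\int e^{i\omega a'v}\,d(Q-P).
\]
Since the direction of $a$ is arbitrary,
\begin{equation}\label{eq:cf}
\Big|\int e^{iu'v}\,d(Q-P)\Big|\le C\varepsilon\,e^{\pi|u|/A}\qquad\text{for all }u\in\R^K.
\end{equation}

\emph{Step 2: a test function.} Following \cite{Ing34}, put
\[
\chi_0(y)=\prod_{k=1}^K\prod_{\ell\ge1}\frac{\sin(\ell^{-4/3}y_k)}{\ell^{-4/3}y_k}.
\]
This is the characteristic function of a bounded random vector, because $\sum_\ell\ell^{-4/3}<\infty$. Every factor is at most one in absolute value, and those with $\ell\le(|y_k|/e)^{3/4}$ are at most $1/e$. Hence $|\chi_0(y)|\le C\exp(-c|y|^{3/4})$. Choose $\rho$ so large that
\[
\chi(y)=(\rho^2-|y|^2)\chi_0(y)^2
\]
has positive integral. Then $\chi\le0$ for $|y|\ge\rho$, and $\hat\chi$ is bounded and compactly supported.

\emph{Step 3: a gap between nodes forces an error.} Suppose that $|v_0|\le\sqrt L$ and that no node is closer than $\rho/L$ to $v_0$. Let $F(v)=\chi(L(v-v_0))$, so that $\int F\,dQ\le0$. On the other hand,
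\[
\int F\,dP=L^{-K}\phi(v_0)\int\chi(y)\exp\Big(-\frac{v_0'y}L-\frac{|y|^2}{2L^2}\Big)dy .
\]
The exponent is at most $\min\{|y|/\sqrt L,\,L\}\le|y|^{2/3}$. For fixed $y$, it tends to zero as $L\to\infty$, uniformly in $|v_0|\le\sqrt L$. By dominated convergence, there is $L_0\ge1$ such that $\int F\,dP\ge cL^{-K}e^{-L/2}$ for all $L\ge L_0$. Fourier inversion and \eqref{eq:cf} give $|\int F\,d(Q-P)|\le C\varepsilon e^{CL}$. Therefore $\varepsilon\ge e^{-CL}$, after enlarging $C$.

\emph{Step 4: a gap exists.} Take $L=\max\{L_0,(2\rho^KR)^{2/(3K)}\}$. The balls of radius $\rho/L$ around the nodes have total volume at most half that of the ball of radius $\sqrt L$. A point $v_0$ as in Step 3 therefore exists, which proves (ii).
\end{proof}

For Remark \ref{rem:GH}, the one-dimensional nodes are the zeros of a solution of $u''+(q+\frac12-t^2/4)u=0$. By Sturm's comparison theorem, they are at least $\pi(q+\frac12)^{-1/2}$ apart. Some $t\in[0,3]$ is thus at least half this distance from all of them. Step 3 applies with $v_0=(t,0,\dots,0)'$ and $L=C\sqrt q$.

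\begin{proof}[\rm Proof of Theorem \ref{thm:corr}]
The number of nodes is $O(L^{3K/2})=O((\log J)^{3K/2})$. By Theorem \ref{thm:nodes}(i) and its proof, $\mathcal E(Q_L)=O(1/J)$ and $M(Q_L)=O(1)$. Note that
\[
\eta_j-\eta_0+\kappa(N_j)-\kappa(N_0)=\eta_j^*-\eta_0^* .
\]
By Lemma \ref{lem:samp}, for each fixed $\sigma$ the mean utilities in Step 2 of the algorithm equal
\[
\delta_j(s,a(\sigma),P)+\eta_j^*-\eta_0^*+O_p(n^{-1/2}+J^{-1}),
\]
uniformly in $j$. Define $\Delta$ as in the proof of Theorem \ref{thm:main}, using these mean utilities and $\eta_0^*$ in place of $\eta_0$. Lemma \ref{lem:eta} gives $\Delta(\sigma)=o_p(J^{-1/2})$ for each fixed $\sigma$. The correction does not depend on $\sigma$, so the derivative bounds are unchanged. The argument leading to \eqref{eq:lin} therefore applies and gives
\[
\check\theta-\theta_0+\eta_0^*e_1=-\Pi g_J(\theta_0)+o_p(J^{-1/2})=\theta^*-\theta_0+o_p(J^{-1/2}).\qedhere
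\]
\end{proof}

\end{document}
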